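\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{\textbf}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Invariant symplectic quasi-states determine the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in dimension at least four a nonlinear Hamiltonian-invariant symplectic quasi-state determines the symplectic form up to a constant factor. The same holds for the partial quasi-states which Floer theory provides on every closed symplectic manifold. In particular, no construction based only on topology and volume can produce a nonlinear symplectic quasi-state. This rigidity comes from a flexibility theorem: any connected open set which carries the fundamental group can be made superheavy by a volume-preserving diffeomorphism. Without any invariance assumption, the method also rules out Butler's construction of quasi-states, and proves the quantitative conjecture of Dickstein and Zapolsky for Riemannian distances.
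\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Quasi-states and the main result}

Let $X$ be a compact metrizable space. Following Aarnes \cite{Aarnes1}, a functional $\zeta\colon C(X)\to\R$ is called a \tb{quasi-state} if it is monotone, satisfies $\zeta(1)=1$, and is linear on $\{h\circ f\,|\,h\in C(\R)\}$ for each $f\in C(X)$.

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. A quasi-state on $M$ is \tb{symplectic} if $\zeta(f+g)=\zeta(f)+\zeta(g)$ for all smooth $f,g$ with $\{f,g\}=0$. By a \tb{partial symplectic quasi-state} we mean a functional $\zeta\colon C(M)\to\R$ with the following properties:
\begin{itemize}
\item \tb{(monotonicity):} $f\le g$ implies $\zeta(f)\le\zeta(g)$;
\item \tb{(constants):} $\zeta(0)=0$, and $\zeta(f+c)=\zeta(f)+c$ for $c\in\R$;
\item \tb{(partial additivity):} $\zeta(f+g)=\zeta(f)$ if $f,g$ are smooth, $\{f,g\}=0$, and $\supp g$ is displaceable.
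\end{itemize}
A functional is \tb{invariant} if $\zeta(f\circ\phi)=\zeta(f)$ for all $\phi\in\Ham(M,\omega)$.

Both notions are due to Entov and Polterovich \cite{EP06}. Their original definitions include invariance, as well as some further axioms which we will not need. Floer theory gives invariant partial symplectic quasi-states on every $M$, and nonlinear invariant symplectic quasi-states whenever the quantum homology has a field factor; see \cite[Section 3]{Entov}.

On a surface every quasi-state is symplectic \cite{EP06}, and there are many soft constructions. Some use only the area, like the median quasi-state on $S^2$. Others use only the topology \cite{Py,Zapolsky}. It is natural to ask whether anything similar can happen in higher dimensions. Dickstein and Zapolsky \cite{DZ} showed that one specific construction, that of Aarnes, yields no nonlinear symplectic quasi-states when $2n\ge4$, and asked about the others. Our main result does not refer to any particular construction.

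\begin{thm}[\tb{Main result}]\label{thm:main}
Assume $\dim M\ge4$. Let $\zeta$ be either a nonlinear invariant symplectic quasi-state or an invariant partial symplectic quasi-state on $(M,\omega)$.
\begin{enumerate}
\item[(i)] If $\omega'$ is a symplectic form on $M$ such that $\Ham(M,\omega')$ preserves $\zeta$, then $\omega'$ is a constant multiple of $\omega$.
\item[(ii)] Every diffeomorphism $\psi$ of $M$ which preserves $\zeta$ satisfies $\psi^*\omega=\pm\omega$.
\end{enumerate}
\end{thm}

Thus $\omega$ can be read off, up to scale, from a single functional on $C(M)$. A quasi-state built from the topology, the smooth structure and the volume form alone is preserved by all volume-preserving diffeomorphisms. The following special case therefore excludes all such constructions at once.

\begin{coroll}\label{cor:soft}
If $\dim M\ge4$, then a symplectic quasi-state on $M$ which is preserved by all volume-preserving diffeomorphisms isotopic to the identity is linear.
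\end{coroll}

\begin{rem}
The proof of Theorem \ref{thm:main} uses no holomorphic curves and no generating functions. On the other hand, a diffeomorphism which is a uniform limit of Hamiltonian diffeomorphisms preserves $\zeta$ and is homotopic to the identity, so by (ii) it is symplectic. Hence \emph{any} construction of a functional as in the theorem proves this form of the Eliashberg--Gromov rigidity theorem on $M$. In this precise sense such a construction has to be hard.
\end{rem}

\subsection{Superheavy sets and an overview of the proof}

A compact set $H\subset M$ is \tb{superheavy} for $\zeta$ if $\zeta(f)=c$ whenever $f|_H\equiv c$; compare \cite{EP09}. Two superheavy sets must intersect, so when $\zeta$ is invariant they are non-displaceable. Let us say that a nonempty subset $U\subset M$ \tb{carries $\pi_1$} if it is path connected and $\pi_1(U)\to\pi_1(M)$ is onto. A thin neighborhood of a suitable graph is an example.

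\begin{thm}\label{thm:flex}
Assume $\dim M\ge4$, and let $U\subset M$ be an open set carrying $\pi_1$. Then there is a volume-preserving diffeomorphism $\psi$, isotopic to the identity, such that $\psi(U)$ contains a compact set which is superheavy for every partial symplectic quasi-state on $M$.
\end{thm}

For instance, every simply connected $M$ of dimension at least four contains smoothly embedded balls of arbitrarily small volume which are superheavy for all partial symplectic quasi-states simultaneously. This is false on $S^2$, where small disks are displaceable.

The starting point is the following observation. Near a symplectic submanifold $N$, any function can be made independent of the normal coordinates by a $C^0$-small change. It then commutes with a bump function concentrated along $N$. Consequently a quasi-state does not notice when $N$ is added to a set, provided that the set already covers the boundary of $N$. By induction on dimension we deduce that the whole codimension two skeleton of a generic triangulation can be added to \emph{any} compact set without changing its topological measure.

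Now add this skeleton to a family of small disjoint boxes which fill most of the volume. What remains of $M$ has small volume and lies in a neighborhood of a graph, so a volume-preserving diffeomorphism can push it into $U$. This gives Theorem \ref{thm:flex}.

To prove the main result, we show that a closed group containing the Hamiltonian groups of two non-proportional forms contains all the volume-preserving diffeomorphisms used above. Since $M$ has arbitrarily many disjoint open subsets carrying $\pi_1$, a functional with so much symmetry would have many disjoint sets of large measure, unless it is linear.

\subsection{Discussion}

The observation above requires no invariance. Applied just to arcs, it handles quasi-states built from an arbitrary auxiliary measure. Below, $\tau$ denotes the topological measure of $\zeta$; see Section \ref{ss:gauges}.

\begin{thm}\label{thm:measure}
Assume $\dim M\ge4$, and let $\zeta$ be a symplectic quasi-state on $M$. Suppose that there is a Borel probability measure $\mu$ with the following property: for every $\epsilon>0$ there is $\delta>0$ such that $\tau(K)>1-\epsilon$ for every compact set $K$ which carries $\pi_1$ and has $\mu(K)>1-\delta$. Then $\zeta$ is linear.
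\end{thm}

Recall that a set is \tb{solid} if it is connected and has connected complement. When $H^1(M;\Z)=0$, the \tb{Aarnes quasi-state} of a suitable measure $\mu$ is characterized as follows: an open solid set $U$ has $\tau(U)=0$ if $\mu(U)\le\frac12$, and $\tau(U)=1$ otherwise \cite{Aarnes2,DZ}. Its topological measure only takes the values $0$ and $1$. Butler's construction \cite{Butler} is more general. It produces topological measures with $\tau(U)\le q(\mu(U))$ on open solid sets, where $q$ is superadditive and $q(t)\to0$ as $t\to0$.

The components of the complement of a connected compact set are solid, so Theorem \ref{thm:measure} applies to both constructions. It recovers the main theorem of \cite{DZ}, and it answers the question of \cite[Section 1.3]{DZ} for Butler's construction.

The same paper also proposes a quantitative conjecture. Given a metric on $M$, let $W_1(\zeta,\eta)$ be the supremum of $\zeta(f)-\eta(f)$ over the $1$-Lipschitz functions $f$. Let $\mathcal S$ be the set of symplectic quasi-states on $M$, and $\Delta$ the set of delta-measures.

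\begin{thm}\label{thm:conj}
Assume $\dim M\ge4$ and $H^1(M;\Z)=0$, and equip $M$ with a Riemannian distance. There are $c,r_0>0$ such that every Aarnes quasi-state $\zeta$ with $W_1(\zeta,\Delta)<r_0$ satisfies
$$W_1(\zeta,\mathcal S)\ge c\,W_1(\zeta,\Delta)\,.$$
\end{thm}

Let us say what is not proved here. The conjecture in \cite{DZ} is stated for all metrics inducing the topology, and we only obtain it for Riemannian ones. Theorem \ref{thm:main} assumes invariance, as in \cite{EP06}, whereas the definition used in \cite{DZ} does not. Grubb's constructions, which are also mentioned in \cite{DZ}, are covered only insofar as they satisfy the hypotheses of Corollary \ref{cor:soft} or Theorem \ref{thm:measure}.

Several ingredients have precedents. Proving superheaviness by means of commuting functions with displaceable supports is the stem argument of \cite{EP06,EP09}. G\"urel \cite{Gurel} showed that nowhere coisotropic submanifolds are displaceable in the absence of a topological obstruction. Usher \cite{Usher} used stratification and jet transversality to show that generic submanifolds of codimension at least two are weightless for the Hofer norm; the proof of Proposition \ref{prop:skeleton} follows the same idea. These results concern a thin set on its own. We need to attach it to an arbitrary set, which is a different problem, because topological measures are not subadditive. Proposition \ref{prop:group} is a version of the Eliashberg--Gromov alternative \cite[Section 3.4.4]{Gromov}; we include a direct proof. The covering of a measure by cubes is taken from \cite{DZ}.

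\paragraph*{Organization of the paper.} Section \ref{s:prelim} contains preliminaries. In Section \ref{s:construct} we prove Theorem \ref{thm:flex}, and in Section \ref{s:main} the main result. Theorems \ref{thm:measure} and \ref{thm:conj} are proved in Section \ref{s:noninv}.

\section{Preliminaries}\label{s:prelim}

From now on $2n\ge4$.

\subsection{Symplectic geometry and volume}\label{ss:volume}

We write $\vol$ for the multiple of $\omega^n$ with integral $1$, and also for the corresponding measure. A compact set is \tb{displaceable} if some Hamiltonian diffeomorphism maps it off itself; in that case it has a displaceable compact neighborhood. A \tb{chart} will mean a Darboux ball with displaceable closure. Every point lies in a chart. A \tb{box} is a closed rectangular box with nonempty interior in a chart, and a \tb{simplex} is a closed affine simplex in a chart.

\begin{lemma}\label{lem:boxes}
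Given a Borel probability measure $\mu$ on $M$ and $\epsilon,\delta>0$, there is a finite disjoint union $Q$ of boxes of diameter less than $\epsilon$ with $\mu(Q)>1-\delta$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.1]{DZ}, there are finitely many disjoint symplectically embedded open cubes of total measure greater than $1-\delta$. Shrink them slightly to closed cubes. Cut these finely along coordinate hyperplanes of measure zero, and shrink the resulting pieces slightly.
\end{proof}

We use Moser's theorem \cite{Moser} in two forms. First, if two volume forms on a connected open set differ by a compactly supported form with zero integral, then they are related by a compactly supported isotopy. Second, a volume-preserving diffeomorphism of $M$ which is isotopic to the identity is isotopic to it through volume-preserving diffeomorphisms.

A vector field $Y$ is \tb{exact} if $\iota_Y\vol$ is an exact form. A diffeomorphism is \tb{exact} if it is the time-one map of a time-dependent exact vector field. The \tb{flux} of a volume-preserving isotopy $\psi_t$ generated by $Y_t$ is
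$$\int_0^1[\iota_{Y_t}\vol]\,dt\in H^{2n-1}(M;\R)\,.$$
It is additive under composition and invariant under homotopies with fixed ends \cite{Banyaga}. If the flux vanishes, then $\psi_1$ is exact. Indeed, let $a(t)$ be the flux of $(\psi_s)_{s\le t}$, and choose divergence-free fields $Z_t$, depending linearly on $a(t)$, with $[\iota_{Z_t}\vol]=-a(t)$. Then the isotopy $\exp(Z_t)\circ\psi_t$ ends at $\psi_1$, and all its initial segments have zero flux.

\subsection{Quasi-states and topological measures}\label{ss:gauges}

Quasi-states and partial symplectic quasi-states are $1$-Lipschitz in the uniform norm. The \tb{topological measure} of a quasi-state $\zeta$ is given by
$$\tau(K)=\inf\{\zeta(f)\,|\,f\ge 1_K\}$$
on compact sets, and by $\tau(U)=1-\tau(M\setminus U)$ on open sets. By \cite{Aarnes1}, it is monotone, it is additive on disjoint compact sets, and
\begin{equation}\label{eq:rep}
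\zeta(f)=\int_0^1\tau(\{f\ge s\})\,ds\qquad\text{for }0\le f\le1\,.
\end{equation}
A compact set $K$ is superheavy exactly when $\tau(K)=1$; see \cite[Section 2.3]{DZ}.

\begin{lemma}\label{lem:linear}
Let $\zeta$ be a quasi-state on a compact metric space. Suppose that for every $\epsilon>0$ there are disjoint nonempty compact sets $Q_1,\dots,Q_k$ of diameter less than $\epsilon$ with $\tau(\bigcup_jQ_j)>1-\epsilon$. Then $\zeta$ is linear.
\end{lemma}
\begin{proof}
Choose $x_j\in Q_j$ and put $\nu_\epsilon(f)=\sum_j\tau(Q_j)f(x_j)$. Let $0\le f\le1$, and let $o(\epsilon)$ be the largest oscillation of $f$ on a set of diameter at most $\epsilon$. By \eqref{eq:rep},
$$\zeta(f)\ge\sum_j\tau(Q_j)\min_{Q_j}f\ge\nu_\epsilon(f)-o(\epsilon)\,.$$
The same inequality for $1-f$ gives $\zeta(f)\le\nu_\epsilon(f)+o(\epsilon)+\epsilon$. Hence $\zeta$ is a pointwise limit of linear functionals.
\end{proof}

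The next definition lets us treat genuine and partial quasi-states together.

\begin{defin}
A \tb{gauge} is a function $m$ from the compact subsets of $M$ to $[0,1]$ which satisfies:
\begin{itemize}
\item \tb{(monotonicity):} $m(K)\le m(K')$ for $K\subset K'$;
\item \tb{(regularity):} $m(K)$ is the infimum of $m$ over the compact neighborhoods of $K$;
\item \tb{(subadditivity):} if $f,g\colon M\to[0,1]$ are smooth, $\{f,g\}=0$, and $\supp g$ is displaceable, then
$$m(\{f+g\ge1\})\le m(\supp f)+m(\supp g)\,.$$
\end{itemize}
A gauge is \tb{diffuse} if it vanishes on every simplex of positive codimension.
\end{defin}

\begin{lemma}\label{lem:tau}
The topological measure of a symplectic quasi-state is a gauge. It is diffuse if the quasi-state is invariant.
\end{lemma}
\begin{proof}
Regularity holds because $f\ge1_K$ implies $f+\epsilon\ge1$ near $K$. For subadditivity,
$$\tau(\{f+g\ge1\})\le\zeta(f+g)=\zeta(f)+\zeta(g)\le\tau(\supp f)+\tau(\supp g)\,.$$
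A simplex of positive codimension has infinitely many disjoint small translates in its chart, and each of them is its image under a Hamiltonian diffeomorphism of $M$. In the invariant case they all have the same measure, which must therefore be zero.
\end{proof}

Define $m_0(K)=0$ if $K$ has an open neighborhood $O$ such that \emph{every} partial symplectic quasi-state vanishes on all continuous functions supported in $O$. Otherwise put $m_0(K)=1$.

\begin{lemma}\label{lem:m0}
The function $m_0$ is a diffuse gauge. It vanishes on finite disjoint unions of displaceable compact sets.
\end{lemma}
\begin{proof}
Monotonicity and regularity are clear. Let $f,g$ be as in the subadditivity axiom; we may assume $m_0(\supp f)=0$. For every partial symplectic quasi-state and every $t\in\R$ we have $\zeta(t(f+g))=\zeta(tf)=0$. A function $h$ supported in $\{f+g>\frac12\}$ satisfies $|h|\le2\|h\|(f+g)$, so $\zeta(h)=0$. Thus $m_0(\{f+g\ge1\})=0$.

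Given disjoint displaceable compact sets $K_j$, choose smooth $g_j\ge0$, equal to $1$ near $K_j$, with disjoint displaceable supports. Repeated use of partial additivity gives $\zeta(t\sum_j g_j)=0$ for all $t$, and we conclude as before that $m_0(\bigcup_jK_j)=0$. In particular $m_0$ vanishes on simplices.
\end{proof}

\section{Constructing superheavy sets}\label{s:construct}

Fix a gauge $m$. A compact set $Z$ is \tb{negligible} if
$$m(K\cup Z)=m(K)\quad\text{for every compact set }K\,.$$
Compact subsets and finite unions of negligible sets are negligible. The construction has three steps. In Section \ref{ss:simplices} we show that certain simplices are negligible. In Section \ref{ss:skeleta} we pass to skeleta of triangulations. In Section \ref{ss:compress} we move the complement of a skeleton into a prescribed open set.

\subsection{Adding submanifolds and simplices}\label{ss:simplices}

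\begin{lemma}\label{lem:add}
Let $K\subset M$ be compact. Let $N\subset M$ be a symplectic submanifold of positive codimension, not necessarily closed, with trivial symplectic normal bundle. Suppose that $C=N\setminus\Int K$ is compact and displaceable. Then
$$m(K\cup N)\le m(K)+m(C)\,.$$
\end{lemma}
\begin{proof}
Note that $K\cup N=K\cup C$. Let $V$ be a compact neighborhood of $K$, and let $O$ be a displaceable compact neighborhood of $C$. By regularity it suffices to prove $m(K\cup C)\le m(V)+m(O)$.

Choose a smooth $f_0\colon M\to[0,1]$ which equals $1$ near $K$ and is supported in $\Int V$. Let $N'\subset N$ be a relatively compact open neighborhood of $C$. By the symplectic neighborhood theorem, an open subset of $M$ is identified with the symplectic product $N'\times B$, where $B$ is a small Euclidean ball and $N'=N'\times\{0\}$. We may assume that the identification extends to the closure. Write $(z,w)$ for points of $N'\times B$, and put $a(z)=f_0(z,0)$.

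For small $\delta>0$ choose smooth functions $\chi,u\colon B\to[0,1]$ such that $\chi$ is supported in $\{|w|<\delta\}$ and equals $1$ on $\{|w|\le\delta/2\}$, while $u$ is supported in $\{|w|<\delta/2\}$ and $u(0)=1$. On $N'\times B$ define
$$f=(1-\chi(w))f_0(z,w)+\chi(w)a(z)\,,\qquad g=u(w)(1-a(z))\,.$$
If $z\in N'\setminus C$, then $z\in K$. So for small $\delta$ we have $f_0(z,w)=1$ for all such $z$ and all $|w|\le\delta$. Hence $f-f_0$ and $g$ are supported in the compact set $C\times\{|w|\le\delta\}$, and we can extend $f$ by $f_0$ and $g$ by zero to smooth functions $M\to[0,1]$.

Each value of $f$ is a convex combination of values of $f_0$ at points within distance $O(\delta)$. For small $\delta$ it follows that $f=1$ on $K$ and $\supp f\subset V$. Also $\supp g\subset O$. Near $\supp g$ we have $f=a(z)$, so $\{f,g\}=0$. Finally $f+g=1$ on $C$, so that $K\cup C\subset\{f+g\ge1\}$. The subadditivity axiom gives the claim.
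\end{proof}

Call a simplex \tb{generic} if $\omega$ has the largest possible rank on each of its faces, that is, rank $2k$ on the faces of dimension $2k$ and $2k+1$. Every segment is generic.

\begin{lemma}\label{lem:simplex}
A generic simplex $P$ of codimension at least two with $m(P)=0$ is negligible.
\end{lemma}
\begin{proof}
We show by induction on dimension that every face $\sigma$ of $P$ is negligible. Let $K$ be compact and $\epsilon>0$. Since $\partial\sigma$ is negligible (for a vertex it is empty), $K\cup\partial\sigma$ has a compact neighborhood $K'$ with $m(K')\le m(K)+\epsilon$. Let $\sigma^\circ$ be the relative interior of $\sigma$.

If $\dim\sigma$ is even, then $N=\sigma^\circ$ is a contractible symplectic submanifold, and $N\setminus\Int K'$ is a compact subset of $P$. Lemma \ref{lem:add} gives $m(K\cup\sigma)\le m(K)+\epsilon$.

Suppose now that $\dim\sigma=2k+1$. Then $k\le n-2$. Choose affine symplectic coordinates
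$$(z,x+iy,w,w')\in\C^k\times\C\times\C\times\C^{n-k-2}$$
in which $\sigma\subset\{x>0,\ y=0,\ w=0,\ w'=0\}$. For small $t>0$ define an embedding $j$ of $\sigma\times\R/2\pi\Z$ into the chart by
$$j(z,x,\theta)=\big(z,\ x+it^2\sin\theta,\ t\sqrt{2x}\,(e^{i\theta}-1),\ 0\big)\,.$$
The second coordinate contributes $t^2\cos\theta\,dx\wedge d\theta$ to $j^*\omega$, and the third contributes $t^2(1-\cos\theta)\,dx\wedge d\theta$. Therefore
$$j^*\omega=\omega_{\C^k}+t^2\,dx\wedge d\theta\,.$$
So $N=j(\sigma^\circ\times\R/2\pi\Z)$ is a symplectic submanifold of codimension at least two. It contains $\sigma^\circ$, at $\theta=0$. Its symplectic normal bundle is trivial, since $N$ is homotopy equivalent to a circle.

For small $t$ we have $j(\partial\sigma\times\R/2\pi\Z)\subset\Int K'$, so $C=N\setminus\Int K'$ is compact. Moreover $C$ lies in an arbitrarily small neighborhood of $P$, so we may assume $m(C)\le\epsilon$. Lemma \ref{lem:add} gives
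$$m(K\cup\sigma)\le m(K'\cup N)\le m(K)+2\epsilon\,.$$
In both cases we finish by letting $\epsilon\to0$.
\end{proof}

\subsection{Adding a skeleton}\label{ss:skeleta}

\begin{lemma}\label{lem:extend}
Let $m$ be diffuse, and let $Z'\subset Z$ be compact sets with $Z'$ negligible. Suppose that near each point of $Z\setminus Z'$, the set $Z$ is contained in a symplectic submanifold of codimension two. Then $Z$ is negligible.
\end{lemma}
\begin{proof}
In suitable charts, a symplectic submanifold of codimension two is $\C^{n-1}\times\{0\}$. Each point of this hyperplane lies in the relative interior of an arbitrarily small generic $(2n-2)$-simplex contained in it. By Lemma \ref{lem:simplex}, each point of $Z\setminus Z'$ therefore has a negligible neighborhood in $Z$.

Given $K$ and $\epsilon$, choose a compact neighborhood $K'$ of $K\cup Z'$ with $m(K')\le m(K)+\epsilon$. The compact set $Z\setminus\Int K'$ is covered by finitely many negligible sets. Hence
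$$m(K\cup Z)\le m\big(K'\cup(Z\setminus\Int K')\big)=m(K')\le m(K)+\epsilon\,.\qedhere$$
\end{proof}

\begin{prop}\label{prop:skeleton}
Every smooth triangulation of $M$ can be moved by a diffeomorphism arbitrarily close to the identity so that its $(2n-2)$-skeleton becomes negligible for all diffuse gauges.
\end{prop}
\begin{proof}
For smooth functions $F,G$ on an open subset of $M$, put $G_0=G$ and $G_{k+1}=\{F,G_k\}$. Call the pair $(F,G)$ \emph{good} if the $2n+1$ functions $F,G_0,\dots,G_{2n-1}$ have no common zero.

\tb{Step 1.} We claim that if $(F,G)$ is good, then every compact set $Z\subset\{F=G=0\}$ is negligible. Put
$$Z_k=Z\cap\{G_0=\dots=G_k=0\}\,,$$
so that $Z_0=Z$ and $Z_{2n-1}=\varnothing$. At a point of $Z_k\setminus Z_{k+1}$ we have $\{F,G_k\}\ne0$. Near such a point, $\{F=G_k=0\}$ is thus a symplectic submanifold of codimension two, and it contains $Z_k$. The claim follows from Lemma \ref{lem:extend} by downward induction on $k$.

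\tb{Step 2.} Let $(F,G)\colon\Omega\to\R^2$ be a submersion defined on an open set. We claim that the pair $(F\circ\theta,G\circ\theta)$ is good for a residual set of $\theta\in\Diff(M)$.

The values at a point of the $2n+1$ functions associated with this pair depend only on the $(2n-1)$-jet of $\theta$ there. This defines a map to $\R^{2n+1}$ from the manifold of $(2n-1)$-jets of local diffeomorphisms with target in $\Omega$. Let us check that it is a submersion. By varying the jet of $\theta$ we can vary the jets of $F\circ\theta$ and $G\circ\theta$ arbitrarily. Adding a constant to $F\circ\theta$ changes only the first value. The other $2n$ values are the derivatives of orders $0,\dots,2n-1$ of $G\circ\theta$ along the vector field $\{F\circ\theta,\cdot\}$. This field does not vanish, so they are independent linear functions of the jet of $G\circ\theta$.

The zero set of our map is thus a submanifold of codimension $2n+1>\dim M$. The claim follows from Thom's jet transversality theorem \cite{GG}.

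\tb{Step 3.} The $(2n-2)$-skeleton $X$ is a finite union of compact sets, each contained in the zero set of a submersion to $\R^2$. Choose $\theta$ close to the identity for which Step 2 applies to all these submersions. By Step 1, $\theta^{-1}(X)$ is negligible.
\end{proof}

\subsection{Compressing the complement}\label{ss:compress}

\begin{lemma}\label{lem:compress}
Let $W$ be a connected open neighborhood of the $(2n-2)$-skeleton of a smooth triangulation of $M$, and put $H=M\setminus W$. Let $U$ be an open set carrying $\pi_1$ with $\vol(U)>\vol(H)$. Then there is an exact diffeomorphism $\psi$ with $\psi(H)\subset U$.
\end{lemma}
\begin{proof}
\tb{Step 1.} The complement of a thin regular neighborhood of the skeleton contains $H$. It is a regular neighborhood of the dual graph, hence a union of handles of index $0$ and $1$. Move the $0$-handles into $U$ by an ambient isotopy. Deleting them does not affect the fundamental groups of $U$ and $M$. Since $U$ carries $\pi_1$, the cores of the $1$-handles can therefore be homotoped into $U$ with fixed ends, avoiding the interiors of the $0$-handles. As $\dim M\ge4$, general position turns this homotopy into an isotopy. Finally we shrink the $1$-handles towards their cores. We obtain a diffeomorphism $h$, isotopic to the identity, with $h(H)\subset U$.

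\tb{Step 2.} Since $\vol(H)<\vol(U)$, there is a volume form $\nu$ which equals $h_*\vol$ near $h(H)$, equals $\vol$ outside a compact subset of $U$, and satisfies $\int_U\nu=\vol(U)$. Moser's theorem in $U$ gives $k$, supported in $U$, with $k_*\nu=\vol$. Then $kh$ maps $H$ into $U$ and preserves the volume form near $H$.

The form $(kh)^*\vol-\vol$ has zero integral and compact support in the connected open set $W$. Moser's theorem in $W$ gives $k'$, supported in $W$, such that $\psi_0=khk'$ preserves volume. We have $\psi_0(H)\subset U$, and $\psi_0$ is the end of a volume-preserving isotopy.

\tb{Step 3.} The set $W$ contains the $1$-skeleton, so loops in $W$ span $H_1(M;\R)$. By Poincar\'e duality, every class in $H^{2n-1}(M;\R)$ has the form $[\iota_Y\vol]$ for a divergence-free field $Y$ supported in $W$. Choose $Y$ representing minus the flux of our isotopy. Then $\psi=\psi_0\circ\exp(Y)$ is exact by Section \ref{ss:volume}, and it agrees with $\psi_0$ on $H$.
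\end{proof}

We can now assemble the construction.

\begin{prop}\label{prop:key}
Let $m$ be a diffuse gauge, and let $U_1,\dots,U_N$ be open sets carrying $\pi_1$. Let $Q$ be a finite disjoint union of boxes with $1-\vol(Q)<\min_i\vol(U_i)$. Then for every $\epsilon>0$ there are a compact set $H$ and exact diffeomorphisms $\psi_1,\dots,\psi_N$ such that
$$\psi_i(H)\subset U_i\ \text{ for all }i\qquad\text{and}\qquad m\big(\ol{M\setminus H}\big)\le m(Q)+\epsilon\,.$$
\end{prop}
\begin{proof}
Take a triangulation with a vertex in the interior of each box of $Q$. By Proposition \ref{prop:skeleton} we may assume that its $(2n-2)$-skeleton $X$ is negligible. The set $Q\cup X$ is connected, and $m(Q\cup X)=m(Q)$. By regularity it has a connected open neighborhood $W$ with $m(\ol W)\le m(Q)+\epsilon$. The set $H=M\setminus W$ has volume at most $1-\vol(Q)$, so Lemma \ref{lem:compress} applies to each $U_i$.
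\end{proof}

\begin{coroll}\label{cor:superheavy}
Given open sets $U_1,\dots,U_N$ carrying $\pi_1$, there are a compact set $H$ which is superheavy for every partial symplectic quasi-state, and exact diffeomorphisms $\psi_i$ with $\psi_i(H)\subset U_i$.
\end{coroll}
\begin{proof}
Choose $Q$ by Lemma \ref{lem:boxes}, and apply Proposition \ref{prop:key} with $m=m_0$ and $\epsilon=\frac12$. By Lemma \ref{lem:m0} we have $m_0(Q)=0$, and therefore $m_0(\ol{M\setminus H})=0$. If $f|_H\equiv c$, then $f-c$ is supported in $\ol{M\setminus H}$. Hence $\zeta(f)=c$ for every partial symplectic quasi-state $\zeta$.
\end{proof}

Theorem \ref{thm:flex} is the case $N=1$, with $\psi=\psi_1^{-1}$.

\section{Proof of Main result}\label{s:main}

We first show that a second symplectic form would force $\zeta$ to be preserved by all exact diffeomorphisms. We then use Section \ref{s:construct} to show that this cannot happen.

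\subsection{Groups containing two Hamiltonian groups}

\begin{prop}\label{prop:group}
Let $\omega'$ be a symplectic form on $M$ which is not a constant multiple of $\omega$. Let $\mathcal G$ be a subgroup of $\Diff(M)$ which is closed in $\Diff(M)$ for the $C^0$-topology and contains both $\Ham(M,\omega)$ and $\Ham(M,\omega')$. Then $\mathcal G$ contains all exact diffeomorphisms.
\end{prop}
\begin{proof}
Let $\mathfrak g$ be the set of smooth vector fields whose flows lie in $\mathcal G$. By the Trotter product formula it is a linear subspace. It is closed in the $C^\infty$-topology and invariant under $\mathcal G$. The flow of a time-dependent field is a uniform limit of products of flows of its values at fixed times. So it is enough to show that $\mathfrak g$ contains all exact fields.

By the Hahn--Banach theorem, we must check that every continuous linear functional which vanishes on $\mathfrak g$ also vanishes on exact fields. Such a functional has the form
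$$Y\mapsto\int_M\beta(Y)\vol\,,$$
where $\beta$ is a $1$-form with distributional coefficients. Let $\mathcal B$ be the space of those $\beta$ which annihilate $\mathfrak g$. It is weakly closed, and it is invariant under pullback by $\Ham(M,\omega)$.

\tb{Step 1.} Smooth forms are weakly dense in $\mathcal B$. Indeed, choose $\omega$-Hamiltonian fields $Y_1,\dots,Y_\ell$ which span every tangent space, and put
$$\phi_s=\exp(s_1Y_1)\circ\dots\circ\exp(s_\ell Y_\ell)\,,\qquad s\in\R^\ell\,.$$
For small $s$ the map $(s,x)\mapsto(x,\phi_s(x))$ is a submersion to $M\times M$. Hence, if $\rho$ is a smooth probability density supported near $0$, the operator $\beta\mapsto\int\phi_s^*\beta\,\rho(s)\,ds$ has a smooth kernel. It preserves $\mathcal B$, and it tends weakly to the identity as $\supp\rho$ shrinks to $0$.

\tb{Step 2.} Every smooth $\beta\in\mathcal B$ is closed. To see this, note first that there is a point $x$ at which $\omega'$ is not proportional to $\omega$. Otherwise $\omega'=\lambda\omega$ for a function $\lambda$, so $d\lambda\wedge\omega=0$, and $\lambda$ would be constant because $n\ge2$.

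Take Darboux coordinates for $\omega$ centered at $x$, and let $\pi,\pi'$ be the Poisson bivectors of $\omega,\omega'$. Since $\beta$ annihilates all $\omega'$-Hamiltonian fields, integration by parts gives $\sum_{i,j}\partial_i(\pi'^{\,ij}\beta_j)=0$. At the point $x$ this reads
\begin{equation}\label{eq:div}
\langle\pi'_x,d\beta_x\rangle+\beta_x(v)=0\,,
\end{equation}
where $\langle\pi',d\beta\rangle=\sum_{i,j}\pi'^{\,ij}\partial_i\beta_j$, and the vector $v$ with components $v^j=\sum_i\partial_i\pi'^{\,ij}(x)$ does not depend on $\beta$. The same computation for $\omega$ gives $\langle\pi_x,d\beta_x\rangle=0$.

For each $A\in\Sp(2n,\R)$ there is $\phi\in\Ham(M,\omega)$ which coincides with $A$ near $x$. Applying \eqref{eq:div} to $\phi^*\beta$, we get
$$\langle A\pi'_x,d\beta_x\rangle+\beta_x(Av)=0\,.$$
Replacing $A$ by $-A$ changes the sign of the second term only. Therefore $\langle A\pi'_x,d\beta_x\rangle=0$ for all $A$.

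The representation of $\Sp(2n,\R)$ on $\Lambda^2\R^{2n}/\R\pi_x$ is irreducible, and $\pi'_x$ is nonzero in it. So $\pi_x$ and the bivectors $A\pi'_x$ span $\Lambda^2\R^{2n}$, and $d\beta_x=0$. This holds for all smooth elements of $\mathcal B$. Since $\Ham(M,\omega)$ acts transitively on $M$, we conclude that $d\beta=0$ everywhere.

\tb{Step 3.} If $\iota_Y\vol=d\alpha$ and $\beta\in\mathcal B$ is smooth, then
$$\int_M\beta(Y)\vol=\int_M\beta\wedge d\alpha=0$$
by Step 2. By Step 1 the same holds for every $\beta\in\mathcal B$.
\end{proof}

\subsection{Too many disjoint sets of large measure}

\begin{prop}\label{prop:novol}
No partial symplectic quasi-state is preserved by all exact diffeomorphisms. A symplectic quasi-state which is preserved by all exact diffeomorphisms is linear.
\end{prop}
\begin{proof}
For every $N$ there are pairwise disjoint open sets $U_1,\dots,U_N$ carrying $\pi_1$. To find them, take $N$ bouquets of circles in general position, each generating $\pi_1(M)$, and thicken them slightly.

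Suppose that a partial symplectic quasi-state $\zeta$ is preserved by all exact diffeomorphisms. Corollary \ref{cor:superheavy} with $N=2$ gives disjoint superheavy sets $\psi_1(H)$ and $\psi_2(H)$. A function $f$ equal to $0$ on the first and to $1$ on the second satisfies both $\zeta(f)=0$ and $\zeta(f)=1$, which is absurd.

Now let $\zeta$ be a symplectic quasi-state preserved by all exact diffeomorphisms. Hamiltonian diffeomorphisms are exact, so $\tau$ is a diffuse gauge by Lemma \ref{lem:tau}. Given $\epsilon>0$, fix $N>2/\epsilon$ and sets $U_1,\dots,U_N$ as above. By Lemma \ref{lem:boxes} there is a finite disjoint union $Q$ of boxes of diameter less than $\epsilon$ with $1-\vol(Q)<\min_i\vol(U_i)$. Apply Proposition \ref{prop:key} with $\epsilon/2$ in place of $\epsilon$. The $N$ sets $\psi_i(H)$ are disjoint and have the same measure as $H$, so $\tau(H)\le1/N<\epsilon/2$. Consequently
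$$\tau(Q)\ge\tau\big(\ol{M\setminus H}\big)-\epsilon/2\ge1-\tau(H)-\epsilon/2>1-\epsilon\,.$$
By Lemma \ref{lem:linear}, $\zeta$ is linear.
\end{proof}

In particular, this proves Corollary \ref{cor:soft}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\mathcal G$ be the group of diffeomorphisms which preserve $\zeta$. It is closed in the $C^0$-topology, because $\zeta$ is Lipschitz. If $\omega'$ were not a constant multiple of $\omega$, then $\mathcal G$ would contain all exact diffeomorphisms by Proposition \ref{prop:group}. This contradicts Proposition \ref{prop:novol}.

(ii) If $\psi\in\mathcal G$, then $\Ham(M,\psi^*\omega)=\psi^{-1}\Ham(M,\omega)\psi$ is contained in $\mathcal G$. By (i), $\psi^*\omega=c\,\omega$ for a constant $c$. Comparing total volumes gives $|c|=1$.
\end{proof}

\section{Quasi-states without invariance}\label{s:noninv}

\subsection{Constructions based on a measure}

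\begin{proof}[Proof of Theorem \ref{thm:measure}]
Given $\epsilon$, take $\delta$ as in the hypothesis and $Q$ as in Lemma \ref{lem:boxes}. Choose finitely many paths which, together with $Q$, form a set carrying $\pi_1$. We may take each path to be a concatenation of segments in charts, and we may assume that no endpoint of a segment lies on $\partial Q$. Around each endpoint outside $Q$ we add a tiny new box to $Q$, keeping the boxes disjoint. Now all the segments $P_1,\dots,P_k$ have their endpoints in $\Int Q$. In particular, $Q\cup\bigcup_jP_j$ still carries $\pi_1$ after each segment is slightly translated.

The translates of $P_j$ in a fixed transverse direction are pairwise disjoint, so at most countably many of them have positive measure $\tau$. We can therefore arrange that $\tau(P_j)=0$ for all $j$. By Lemmas \ref{lem:tau} and \ref{lem:simplex}, the segments are then negligible for $\tau$. Hence
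$$\tau(Q)=\tau\Big(Q\cup\bigcup_jP_j\Big)>1-\epsilon\,,$$
and Lemma \ref{lem:linear} shows that $\zeta$ is linear.
\end{proof}

\begin{rem}\label{rem:sphere}
We will need the same statement on the sphere $S=\R^{2n}\cup\{\infty\}$, for quasi-states which are additive on Poisson commuting pairs in $C_c^\infty(\R^{2n})\oplus\R$. The proof is the same. The topological measure satisfies the axioms of a gauge for functions of this class. In Lemma \ref{lem:add} the function $f_0$ can be chosen constant near $\infty$, and it is modified only in a compact part of $\R^{2n}$. Thus Lemma \ref{lem:simplex} holds for simplices in $\R^{2n}$. Finally, one of the pieces of $Q$ is taken to be the complement in $S$ of a large open cube.
\end{rem}

\subsection{The quantitative conjecture}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Suppose the theorem is false. Then there are Aarnes quasi-states $\zeta_i$, built from measures $\mu_i$, and symplectic quasi-states $\eta_i$, such that
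$$0<r_i:=W_1(\zeta_i,\Delta)\to0\qquad\text{and}\qquad W_1(\zeta_i,\eta_i)/r_i\to0\,.$$
We will rescale by $r_i$ and apply Remark \ref{rem:sphere} to the limit. Write $\tau_i$ for the topological measure of $\zeta_i$, and $d$ for the distance on $M$. Choose $x_i$ with $W_1(\zeta_i,\delta_{x_i})=r_i$.

\tb{Step 1.} We have $\zeta_i(d(x_i,\cdot))\le r_i$. Since $\tau_i$ takes only the values $0$ and $1$, formula \eqref{eq:rep} gives $\tau_i(\{d(x_i,\cdot)\ge s\})=0$ for all $s>r_i$. So the closed ball of radius $r_i$ about $x_i$ is superheavy.

On the other hand, $\tau_i$ vanishes on every closed ball of radius $s<r_i$. Otherwise that ball would be superheavy, and $\zeta_i$ would be within distance $s$ of the delta-measure at its center.

\tb{Step 2.} After passing to a subsequence, the points $x_i$ converge. In a chart about the limit put $\iota_i(v)=x_i+r_iv$. These maps are conformally symplectic, and their domains exhaust $\R^{2n}$. If the chart is small, there is a constant $\Lambda$ such that
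$$\Lambda^{-1}r_i|v-v'|\le d(\iota_i(v),\iota_i(v'))\le\Lambda r_i|v-v'|\,.$$
For $f\in C_c(\R^{2n})\oplus\R$ and large $i$, let $f_i\in C(M)$ be the function $f\circ\iota_i^{-1}$ extended by the constant $f(\infty)$. Passing to a further subsequence, we may assume that the limits
$$\zeta_\infty(f)=\lim\zeta_i(f_i)\,,\qquad\mu_\infty(f)=\lim\int_M f_i\,d\mu_i$$
exist for all such $f$. They extend by continuity to a quasi-state $\zeta_\infty$ and a probability measure $\mu_\infty$ on $S$. Let $\tau_\infty$ be the topological measure of $\zeta_\infty$.

If $f$ is smooth, then the Lipschitz constant of $f_i$ is $O(1/r_i)$, and so $\zeta_\infty(f)=\lim\eta_i(f_i)$. It follows that $\zeta_\infty$ is additive on Poisson commuting pairs in $C_c^\infty(\R^{2n})\oplus\R$.

\tb{Step 3.} Let $K\subset S$ be compact and connected, with $\mu_\infty(K)>\frac12$. We claim that $\tau_\infty(K)=1$. It suffices to show that $\zeta_\infty(f)\ge1$ whenever $f\in C_c(\R^{2n})\oplus\R$ is nonnegative and $f\ge1$ on a connected open neighborhood $W$ of $K$.

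If $\infty\notin K$, we take $W$ bounded and put $W_i=\iota_i(W)$. Otherwise $S\setminus W$ is a compact subset of $\R^{2n}$, and we put $W_i=M\setminus\iota_i(S\setminus W)$. In both cases, for large $i$ the set $W_i$ is connected, $\mu_i(W_i)>\frac12$, and $f_i\ge1$ on $\ol{W_i}$. The components of $M\setminus\ol{W_i}$ are solid and have $\mu_i$-measure less than $\frac12$. Thus $\tau_i(\ol{W_i})=1$ and $\zeta_i(f_i)\ge1$, which proves the claim.

\tb{Step 4.} By Steps 2 and 3 and Remark \ref{rem:sphere}, the quasi-state $\zeta_\infty$ is linear. By Step 1, it vanishes on functions supported in any Euclidean ball of radius less than $1/\Lambda$, and on functions supported in $S\setminus\{|v|\le\Lambda\}$. A partition of unity on $S$ now gives $\zeta_\infty(1)=0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aarnes1} J.~F. Aarnes, Quasi-states and quasi-measures, \emph{Adv. Math.} 86 (1991), 41--67.

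\bibitem{Aarnes2} J.~F. Aarnes, Construction of non-subadditive measures and discretization of Borel measures, \emph{Fund. Math.} 147 (1995), 213--237.

\bibitem{Banyaga} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem{Butler} S. Butler, $q$-functions and extreme topological measures, \emph{J. Math. Anal. Appl.} 307 (2005), 465--479.

\bibitem{DZ} A. Dickstein and F. Zapolsky, Constraints on symplectic quasi-states, arXiv:2407.08014.

\bibitem{Entov} M. Entov, Quasi-morphisms and quasi-states in symplectic topology, \emph{Proceedings of the ICM (Seoul, 2014)}, arXiv:1404.6408.

\bibitem{EP06} M. Entov and L. Polterovich, Quasi-states and symplectic intersections, \emph{Comment. Math. Helv.} 81 (2006), 75--99.

\bibitem{EP09} M. Entov and L. Polterovich, Rigid subsets of symplectic manifolds, \emph{Compos. Math.} 145 (2009), 773--826.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Springer, 1973.

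\bibitem{Gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Gurel} B.~Z. G\"urel, Totally non-coisotropic displacement and its applications to Hamiltonian dynamics, \emph{Commun. Contemp. Math.} 10 (2008), 1103--1128.

\bibitem{Moser} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{Py} P. Py, Quasi-morphismes et invariant de Calabi, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006), 177--195.

\bibitem{Usher} M. Usher, Submanifolds and the Hofer norm, \emph{J. Eur. Math. Soc.} 16 (2014), 1571--1616.

\bibitem{Zapolsky} F. Zapolsky, Isotopy-invariant topological measures on closed orientable surfaces of higher genus, \emph{Math. Z.} 270 (2012), 133--143.

\end{thebibliography}

\end{document}
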